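\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{tikz-cd}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=magenta,citecolor=cyan]{hyperref}

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\PSh}{\mathcal{P}}
\newcommand{\J}{\mathbb{J}}
\newcommand{\Drev}{\Delta_{\mathrm{rev}}}
\newcommand{\Dsgn}{\widetilde{\Delta}}
\newcommand{\An}{\mathrm{An}}
\newcommand{\Cat}{\mathrm{Cat}_{(\infty,1)}}
\newcommand{\AICat}{\mathrm{AICat}_{(\infty,1)}}
\newcommand{\Herm}{\mathrm{Herm}}
\newcommand{\HermFlag}{\mathrm{Herm}^{\mathrm{fl}}_{(\infty,1)}}
\newcommand{\FlDag}{\mathrm{Cat}^{\mathrm{fl},\dagger}_{(\infty,1)}}
\newcommand{\coFlDag}{\mathrm{Cat}^{\mathrm{cofl},\dagger}_{(\infty,1)}}
\newcommand{\Dag}{\mathrm{Cat}^{\dagger}_{(\infty,1)}}
\newcommand{\SegRev}{\mathrm{Seg}_{\mathrm{rev}}(\mathrm{An})}
\newcommand{\SegRevU}{\mathrm{Seg}^{u}_{\mathrm{rev}}(\mathrm{An})}
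\newcommand{\Nfl}{\mathrm{N}_{\mathrm{fl}}}
\newcommand{\fl}{\mathrm{fl}}
\newcommand{\AI}{\mathrm{AI}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\inj}{\mathrm{inj}}
\newcommand{\sSet}{\mathrm{sSet}}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\im}{im}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{maintheorema}{Theorem A}
\newtheorem*{maintheoremb}{Theorem B}
\newtheorem*{maintheoremc}{Theorem C}
\newtheorem*{maintheoremd}{Theorem D}

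\title[The flagged nerve as a right Kan extension]
{Dagger $(\infty,1)$-categories and dagger Segal anima:\\
The flagged nerve as a right Kan extension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short proof of Akasaka's theorem that the flagged nerve identifies
  flagged dagger $(\infty,1)$-categories with dagger Segal anima, and the univalent
  ones with the unitarily complete ones.
  We first regard Hermitian flags as presheaves on an ordinary category, the cone
  on $\Delta\rtimes C_2$.
  The flagged nerve becomes a right Kan extension, computed by one pushout of sets,
  and its left adjoint becomes restriction followed by Rezk completion.
  We then deduce univalentization, Hermitian completion, and the presentation by
  model categories.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

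Ferrer et al.\ \cite{FHJ+24}, extending the $1$-categorical work of Stehouwer and
Steinebrunner \cite{SS23}, define dagger $(\infty,1)$-categories in terms of
anti-involutions and Hermitian structures.
Akasaka built model categories for dagger structures in \cite{AkaI,AkaII} and proved
in \cite{AkaIII} that the two approaches agree.
The central result there is a nerve theorem, which is a dagger analogue of the
description of Segal anima as flagged categories by Ayala and Francis \cite{AF18}.
This paper gives a simpler proof of that result and recovers the other main theorems
of \cite{AkaIII} from it.

The idea is to put both sides of the nerve theorem inside one presheaf category.
Let $\J$ be the ordinary category obtained from $\Delta\rtimes C_2$ by adjoining a
terminal object $\infty$.
Hermitian flags are the presheaves on $\J$ which are complete Segal on $\Delta$.
Reversal simplicial anima are the presheaves on $\J$ which invert $[0]\to\infty$.
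One passes from the second kind to the first by Rezk completion, and back by a
right Kan extension.

\subsection*{Definitions}

We use the definitions of \cite{AkaIII}.
Write $\PSh(I):=\Fun(I^{\op},\An)$, and identify $\Cat$ with the full subcategory of
complete Segal anima in $\PSh(\Delta)$ \cite{Rez01,JT07}, so that
$\C_n=\iota_0\Fun([n],\C)$.
Let $\rho_n$ be the map $k\mapsto n-k$ on $[n]$.
The group $C_2$ acts on $\Delta$ by sending $\alpha:[m]\to[n]$ to $\rho_n\alpha\rho_m$.
The induced action on $\PSh(\Delta)$ restricts to the opposite action on $\Cat$.
The objects of $\AICat:=(\Cat)^{hC_2}$ are the
\emph{anti-involutive $(\infty,1)$-categories}.
The core $\C_0$ of such an object carries a $C_2$-action, and we put
$\Herm(\C):=(\C_0)^{hC_2}$.

The $(\infty,1)$-category of \emph{Hermitian flags} is
\[
  \HermFlag:=\Fun([1],\An)\times_{\mathrm{ev}_1,\An,\Herm}\AICat .
\]
Its objects are thus morphisms of anima $i:A\to\Herm(\C)$.
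We consider three full subcategories:
\begin{itemize}
  \item $\FlDag$, the \emph{flagged} dagger $(\infty,1)$-categories, for which the
  \emph{underlying flag} $A\to\Herm(\C)\to\C_0$ is essentially surjective;
  \item $\coFlDag$, the \emph{coflagged} ones, for which $i$ is fully faithful;
  \item their intersection $\Dag$, the \emph{univalent flagged} ones.
\end{itemize}

The category $\Drev$ has the objects $[n]$, $n\geq0$, and all maps between them which
preserve or reverse the order.
A presheaf $W\in\PSh(\Drev)$ is called a \emph{reversal simplicial anima}.
It is a \emph{dagger Segal anima} if $W|_\Delta$ is Segal.
For a set $S$, let $E_S\in\PSh(\Drev)$ send $[n]$ to the set $S^{n+1}$ of functions
$[n]\to S$.
Then $E_{\{0\}}$ is represented by $[0]$, and we put $E_{\rev}:=E_{\{0,1\}}$.
We call $W$ \emph{unitarily complete} if it is local for the inclusion
$e_{\rev}:E_{\{0\}}\to E_{\rev}$.
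Dagger Segal anima form a full subcategory $\SegRev$, and the unitarily complete ones
form $\SegRevU$.

\subsection*{The main theorems}

Theorems~A--D below are the theorems with the same letters in \cite{AkaIII}.
The \emph{flagged nerve} $\Nfl:\HermFlag\to\PSh(\Drev)$ is defined by
$\Nfl(X)_n:=\Map([n]_{\fl},X)$, where $[n]_{\fl}$ is the walking flagged dagger simplex
recalled in Construction~\ref{con.walking}.

\begin{maintheorema}[Theorems~\ref{thm.flagged} and~\ref{thm.univalent}]
  The functor $\Nfl$ induces equivalences
  \[
    \FlDag\xrightarrow{\ \simeq\ }\SegRev
    \qquad\text{and}\qquad
    \Dag\xrightarrow{\ \simeq\ }\SegRevU .
  \]
\end{maintheorema}

The only earlier proof we know is that of \cite{AkaIII}.
It shows that $\AICat$ and $\HermFlag$ are presentable and defines the left adjoint of
$\Nfl$ by extending $[-]_{\fl}$ under colimits.
Its main work is then to find out what this adjoint is: the underlying flagged
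category is computed by colimit arguments \cite[Lemmas~3.2.2 and~3.2.3]{AkaIII}, and
the unit and counit are identified through mate calculations
\cite[Propositions~3.2.5 and~3.2.6]{AkaIII}.

These steps are not needed here, because our adjunction is explicit from the start.
It is the composite
\begin{equation}\label{eq.adjunction}
  \begin{tikzcd}[column sep=large]
    \PSh(\Drev) \arrow[r,shift left,"p^*"]
    & \PSh(\J) \arrow[l,shift left,"p_*"] \arrow[r,shift left,"L"]
    & \HermFlag , \arrow[l,shift left,"\mathrm{inc}"]
  \end{tikzcd}
\end{equation}
where $p:\J\to\Drev$ is a functor of ordinary categories and $L$ is Rezk completion
on $\Delta$.
A pushout of sets computes $p_*$ on \emph{all} presheaves, complete or not
(Proposition~\ref{prop.formula}).
This tells us which morphisms $p_*$ inverts (Lemma~\ref{lem.inverts}), and that one
criterion settles both the unit and the counit.
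Univalence is handled by observing that $E_{\rev}$ completes to a point.

\begin{maintheoremb}[Theorem~\ref{thm.model}]
  Let $S_{\rev}$ consist of the spine inclusions and the completeness morphism
  (Notation~\ref{not.S}).
  The underlying $(\infty,1)$-category of $L_{S_{\rev}}\Fun(\Drev^{\op},\sSet)_{\inj}$
  is equivalent to $\Dag$.
\end{maintheoremb}

The next two adjunctions were stated in \cite[Statements~2.5 and~2.7]{FHJ+24}.

\begin{maintheoremc}[Theorem~\ref{thm.univalentization}]
  The subcategory $\Dag\subseteq\FlDag$ is reflective.
  Theorem~A carries the reflection to the localization $\SegRev\to\SegRevU$ at
  $e_{\rev}$.
\end{maintheoremc}

\begin{maintheoremd}[Theorem~\ref{thm.hermitian}]
  The subcategory $\Dag\subseteq\coFlDag$ is coreflective.
\end{maintheoremd}

Beyond general $(\infty,1)$-category theory, the proof of Theorem~A relies only on
Rezk's characterization of completions (Fact~\ref{fact.rezk}), which \cite{AkaIII}
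also uses.
We assume no result of \cite{AkaIII} or \cite{AF18}, but several ingredients have
earlier sources.
For Hermitian flags, the pullback formula for the nerve is
\cite[Lemma~3.1.7]{AkaIII}; it has forerunners in \cite{AF18,SS23}.
The test for univalence by the projection $A\times_{\Herm(\C)}A\to A$ comes from
\cite[Proposition~3.3.8]{AkaIII}, and we deduce Theorems~B and~C along the same lines
as that paper.
The category $\Delta\rtimes C_2$ is classical \cite{FL91}, and anti-involutive
$(\infty,1)$-categories are treated inside $\PSh(\Delta)^{hC_2}$ in
\cite[Section~2]{HSV19}.
The functor $\Delta\rtimes C_2\to\Drev$, and the fact that it identifies only constant
maps, appear in \cite[Section~5.1]{AkaI}.
Our contribution is the passage to the cone $\J$ and the factorization
\eqref{eq.adjunction}.

\subsection*{Organization}

\begin{itemize}
  \item Section~\ref{sec.flags} embeds Hermitian flags in $\PSh(\J)$ and constructs $L$;
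  \item Section~\ref{sec.nerve} computes $p_*$, identifies it with the flagged nerve,
  and proves Theorem~A;
  \item Section~\ref{sec.adjunctions} deduces Theorems~C and~D;
  \item Section~\ref{sec.models} deduces Theorem~B.
\end{itemize}

\subsection*{Notation}

\begin{itemize}
  \item $\An$ is the $(\infty,1)$-category of small anima, and sets are regarded as
  discrete anima.
  \item A morphism of anima is essentially surjective if it is surjective on $\pi_0$.
  It is fully faithful if each of its fibers is empty or contractible.
  \item $\underline{A}$ is the constant presheaf with value $A$, and $*$ is a terminal
  object.
  \item For a functor $p$, we write $p^*$ for restriction of presheaves and $p_*$ for
  its right adjoint, the right Kan extension.
\end{itemize}

\section{Hermitian flags as presheaves}\label{sec.flags}

This section constructs the right-hand adjunction in \eqref{eq.adjunction}.
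After recalling Rezk's theorem, we embed Hermitian flags in $\PSh(\J)$
(Proposition~\ref{prop.flags}) and describe the reflection onto them
(Lemma~\ref{lem.L}).

\subsection{Segal anima}

We state the one result about Segal anima that we need.

\begin{definition}
  For a Segal anima $V$ and $x,y\in V_0$, let $\Map_V(x,y)$ be the fiber of
  $V_1\to V_0\times V_0$ over $(x,y)$.
  A morphism of Segal anima is \emph{fully faithful} if it induces equivalences on all
  these fibers.

  A morphism $V\to\widehat V$ in $\PSh(\Delta)$ is a \emph{completion} if $\widehat V$
  is complete Segal and $\Map(\widehat V,\C)\to\Map(V,\C)$ is an equivalence for every
  complete Segal anima $\C$.
\end{definition}

\begin{fact}[{\cite[Theorems~7.2 and~7.7, Corollary~6.5]{Rez01}}]\label{fact.rezk}
  Every simplicial anima has a completion.
  A morphism $f:V\to\C$ from a Segal anima to a complete Segal anima is a completion if
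  and only if $f$ is fully faithful and $f_0$ is essentially surjective.
  In particular, if $V$ is also complete, these two conditions say that $f$ is an
  equivalence.
\end{fact}

\subsection{The indexing category}

We record the anti-involution by putting signs on morphisms, and the flag by adding
one object.

\begin{construction}\label{con.J}
  Let $\Dsgn$ be the category with objects $[n]$, $n\geq0$, whose morphisms are the
  pairs $(\alpha,+)$ with $\alpha$ order preserving and the pairs $(\alpha,-)$ with
  $\alpha$ order reversing.
  Composition composes the maps and multiplies the signs.
  We identify $\Delta$ with the subcategory of morphisms of sign $+$.

  Let $\J:=\Dsgn^{\triangleright}$ be obtained by adjoining a new terminal object
  $\infty$.
  Since $[0]$ is terminal in $\Drev$, forgetting signs extends uniquely to a functor
  \[
    p:\J\to\Drev\qquad\text{with}\qquad p(\infty)=[0].
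  \]
  For $X\in\PSh(\J)$, we write $X_n$ and $X_\infty$ for its values.
  The morphism $[0]\to\infty$ induces $X_\infty\to X_0$.
  For $X=p^*W$, this is the identity of $W_0$.
\end{construction}

\begin{remark}
  A presheaf on $\J$ is a cone over a presheaf on $\Dsgn$.
  More precisely, $\J$ is obtained from $\Dsgn\times[1]$ by collapsing
  $\Dsgn\times\{1\}$ to a point \cite[Proposition~4.2.1.2]{HTT}.
  So $\PSh(\J)$ is the $(\infty,1)$-category of triples consisting of an anima $A$, a
  presheaf $V\in\PSh(\Dsgn)$, and a morphism $\underline A\to V$.
  Its mapping anima are
  \begin{equation}\label{eq.maps}
    \Map\bigl((\underline A\to V),(\underline B\to V')\bigr)
    \simeq
    \Map(A,B)\times_{\Map(\underline A,V')}\Map(V,V').
  \end{equation}
\end{remark}

\begin{proposition}\label{prop.flags}
  There are the following identifications.
  \begin{enumerate}
    \item $\PSh(\Dsgn)\simeq\PSh(\Delta)^{hC_2}$ over $\PSh(\Delta)$.
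    Under this equivalence, $\AICat$ is the full subcategory of presheaves which are
    complete Segal on $\Delta$, and $\Herm(\C)\simeq\Map(*,\C)$.
    \item $\HermFlag$ is the full subcategory of those $X\in\PSh(\J)$ for which
    $X|_\Delta$ is complete Segal.
    The flag $A\to\Herm(\C)$ corresponds to a presheaf with $X_\infty=A$ and
    $X|_{\Dsgn}=\C$, and its underlying flag is $X_\infty\to X_0$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  (1)
  Each morphism $[m]\to[n]$ of sign $-$ is uniquely of the form $(\alpha\rho_m,-)$ with
  $\alpha$ in $\Delta$.
  This identifies the sign functor $\sigma:\Dsgn\to BC_2$ with the Grothendieck
  construction $\Delta\rtimes C_2$ of the action on $\Delta$.
  The colimit of a diagram of $(\infty,1)$-categories is its Grothendieck construction
  with the cocartesian morphisms inverted \cite[Corollary~3.3.4.3]{HTT}.
  Over a groupoid these morphisms are already invertible, so $\Dsgn$ is the colimit of
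  the action.
  Applying $\PSh$ gives $\PSh(\Dsgn)\simeq\PSh(\Delta)^{hC_2}$.
  The description of $\AICat$ follows, since $\Cat\subseteq\PSh(\Delta)$ is an invariant
  full subcategory.

  The core with its $C_2$-action is the restriction of $\C$ to the full subcategory
  $BC_2\subseteq\Dsgn$ on $[0]$.
  Since $\Hom_{\Dsgn}([n],[0])=\{\pm\}$, the inclusion of this subcategory is right
  adjoint to $\sigma$, and hence cofinal.
  Therefore
  \[
    \Herm(\C)=(\C_0)^{hC_2}\simeq\lim_{\Dsgn^{\op}}\C\simeq\Map(*,\C),
  \]
  naturally in $\C$ and compatibly with the projections to $\C_0$.

  (2)
  By (1) and the adjunction between constant diagrams and limits, the
  $(\infty,1)$-category of morphisms $A\to\Herm(\C)$ is equivalent to that of morphisms
  $\underline A\to\C$ with $\C\in\AICat$.
  The underlying flag becomes the component at $[0]$.
\end{proof}

From now on we regard $\HermFlag$ as a full subcategory of $\PSh(\J)$.

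\subsection{Completion}

To turn a presheaf on $\J$ into a Hermitian flag, we complete it on $\Delta$ and keep
its value at $\infty$.

\begin{lemma}\label{lem.L}
  Let $X\in\PSh(\J)$.
  \begin{enumerate}
    \item There is a morphism $X\to LX$ which is an equivalence at $\infty$ and
    restricts to a completion on $\Delta$.
    \item Any such morphism induces an equivalence $\Map(LX,Y)\to\Map(X,Y)$ for every
    Hermitian flag $Y$.
  \end{enumerate}
  Thus $L$ defines a left adjoint to the inclusion $\HermFlag\subseteq\PSh(\J)$.
\end{lemma}

\begin{proof}
  Write $X=(\underline A\to V)$.

  (1)
  The completions span a $C_2$-invariant full subcategory of $\Fun([1],\PSh(\Delta))$.
  By their existence and universal property, the source functor from this subcategory to
  $\PSh(\Delta)$ is an equivalence.
  It remains one on homotopy fixed points.
  So there is a morphism $V\to\widehat V$ in $\PSh(\Dsgn)$ which restricts to a
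  completion on $\Delta$.
  Let $LX$ be the composite $\underline A\to V\to\widehat V$.

  (2)
  Mapping anima in $\PSh(\Delta)^{hC_2}$ are the homotopy fixed points of those in
  $\PSh(\Delta)$.
  Hence any $V\to\widehat V$ which restricts to a completion induces an equivalence
  $\Map(\widehat V,\D)\to\Map(V,\D)$ for all $\D\in\AICat$.
  Now apply \eqref{eq.maps}.
\end{proof}

\section{The flagged nerve as a right Kan extension}\label{sec.nerve}

In this section, we compute $p_*$ (Proposition~\ref{prop.formula}) and check that it
restricts to the flagged nerve (Lemma~\ref{lem.nerve}).
We then read off both halves of Theorem~A from the adjunction $Lp^*\dashv p_*$.

\subsection{The nerve formula}

Write $y_n\in\PSh(\Drev)$ and $h_n,h_\infty\in\PSh(\J)$ for the presheaves represented
by $[n]$ and by $\infty$.
The following square contains all the combinatorics of reversal that we use.

\begin{lemma}\label{lem.pushout}
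  There is a pushout square in $\PSh(\J)$, natural in $[n]\in\Delta$:
  \begin{equation}\label{eq.pushout}
    \begin{tikzcd}
      \coprod_{k=0}^n h_0 \arrow[r] \arrow[d] & h_n \arrow[d] \\
      \coprod_{k=0}^n h_\infty \arrow[r] & p^*y_n .
    \end{tikzcd}
  \end{equation}
  On the $k$-th summand, both horizontal morphisms select the vertex $k:[0]\to[n]$,
  taken with sign $+$ in the top row.
  The left morphism is induced by $[0]\to\infty$, and the right one selects $\id_{[n]}$.
\end{lemma}

\begin{proof}
  All four presheaves are set-valued, and the square commutes and is natural by
  inspection.
  At $\infty$, the top row is empty and the bottom row is a bijection.
  At $[m]$, the square is
  \[
    \begin{tikzcd}
      \{0,\dots,n\}\times\{\pm\} \arrow[r] \arrow[d]
      & {\Hom_{\Dsgn}([m],[n])} \arrow[d] \\
      \{0,\dots,n\} \arrow[r]
      & {\Hom_{\Drev}([m],[n])} .
    \end{tikzcd}
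  \]
  The rows are the inclusions of the constant maps, and the columns forget the sign.
  A nonconstant morphism of $\Drev$ admits exactly one sign, so this is a pushout of
  sets.
  Its top row is injective, so it is also a pushout of anima.
\end{proof}

\begin{proposition}\label{prop.formula}
  Let $X\in\PSh(\J)$ and $W\in\PSh(\Drev)$.
  \begin{enumerate}
    \item Naturally in $X$ and in $[n]\in\Delta$, we have
    \[
      (p_*X)_n\simeq X_\infty^{n+1}\times_{X_0^{n+1}}X_n .
    \]
    \item If $X|_\Delta$ is Segal, then $p_*X$ is a dagger Segal anima.
    \item The unit $W\to p_*p^*W$ is an equivalence.
  \end{enumerate}
\end{proposition}

\begin{proof}
  (1)
  We have $(p_*X)_n\simeq\Map(p^*y_n,X)$.
  Apply $\Map(-,X)$ to \eqref{eq.pushout}.

  (2)
  The simplicial anima $[n]\mapsto A^{n+1}$ is Segal for every anima $A$, and Segal
  anima are closed under pullbacks.

  (3)
  The projection $(p_*X)_n\to X_n$ in (1) is evaluation at $\id_{[n]}$, so it is the
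  component at $[n]$ of the counit $p^*p_*X\to X$.
  For $X=p^*W$ it is an equivalence, since $X_\infty\to X_0$ is one.
  By a triangle identity, the unit $W_n\to(p_*p^*W)_n$ is a section of it.
\end{proof}

\begin{remark}
  The counit $p^*p_*X\to X$ is always an equivalence at $\infty$, because
  $p^*y_0=h_\infty$.
  So the proof also shows that $p^*$ identifies $\PSh(\Drev)$ with the presheaves on
  $\J$ which invert $[0]\to\infty$.
  In other words, a reversal simplicial anima is an object $V$ of $\PSh(\Delta)^{hC_2}$
  together with a trivialization of the action on $V_0$.
  Compare the discussion after Statement~2.5 of \cite{FHJ+24}, and the mapping anima
  formulas of \cite{HRS25} for pushouts such as $\Dsgn\amalg_{BC_2}*$.
\end{remark}

The adjunction $Lp^*\dashv p_*$ makes no reference to the walking simplices.
We recall them only to confirm that $p_*$ is the functor named in Theorem~A.

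\begin{construction}[{\cite[Construction~3.1.4]{AkaIII}}]\label{con.walking}
  Let $F_{\AI}[n]$ be the free anti-involutive $(\infty,1)$-category on $[n]$, that is,
  the object of $\AICat$ corepresenting $\C\mapsto\C_n$.
  Let $[n]_{\AI}$ be the pushout in $\AICat$ of
  \[
    \textstyle\coprod_{k=0}^n *
    \longleftarrow\coprod_{k=0}^n F_{\AI}[0]
    \longrightarrow F_{\AI}[n].
  \]
  The morphism $\coprod_k*\to[n]_{\AI}$ determines the Hermitian flag
  $[n]_{\fl}:=(\{0,\dots,n\}\to\Herm([n]_{\AI}))$.
  Its underlying category is a forward chain $[n]$ and a reverse chain $[n]^{\op}$ glued
  along their vertices.
  A morphism $\beta:[m]\to[n]$ of $\Drev$ acts by $\beta$ on flags.
  It sends the forward chain along $\beta$ into the forward chain if $\beta$ preserves
  the order, and into the reverse chain if $\beta$ reverses it.
\end{construction}

\begin{lemma}\label{lem.nerve}
  We have $[n]_{\fl}\simeq Lp^*y_n$, naturally in $[n]\in\Drev$.
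  Consequently $\Nfl$ is the restriction of $p_*$ to $\HermFlag$, and $Lp^*$ is its left
  adjoint.
\end{lemma}

\begin{proof}
  Restrict \eqref{eq.pushout} to $\Dsgn$ and apply the reflection $V\mapsto\widehat V$
  onto $\AICat$.
  Both operations preserve colimits.
  They send $h_\infty$ to $*$, and they send $h_n$ to $F_{\AI}[n]$ by the Yoneda lemma.
  We obtain the pushout defining $[n]_{\AI}$, with the flag as its bottom row.
  Thus $Lp^*y_n\simeq[n]_{\fl}$.
  The forward and reverse chains are the simplices $\id_{[n]}$ and $\rho_n$ of $y_n$, so
  morphisms of $\Drev$ act on flags and on forward chains as in
  Construction~\ref{con.walking}.

  There is no further coherence to compare.
  The underlying category of $[n]_{\fl}$ is free on the graph
  $0\rightleftarrows1\rightleftarrows\cdots\rightleftarrows n$.
  The free $(\infty,1)$-category on a directed graph is its ordinary path category
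  \cite[Tag~00J6]{Ker}, whose only isomorphisms are identities.
  So $[n]_{\fl}$ is a set-valued presheaf on $\J$.
  By Proposition~\ref{prop.formula}~(1), the anima
  $\Map([m]_{\fl},[n]_{\fl})\simeq(p_*[n]_{\fl})_m$ is then a set, whose elements are
  determined by their effect on the flag and on the forward chain.

  Finally, $\Map(Lp^*y_n,X)\simeq(p_*X)_n$, naturally in $[n]\in\Drev$ and in
  $X\in\HermFlag$.
\end{proof}

\subsection{The unit and the counit}

We determine which morphisms $p_*$ inverts.
One direction of the criterion applies to the unit, and the other to the counit.

\begin{lemma}\label{lem.inverts}
  Let $f:X\to Y$ be a morphism in $\PSh(\J)$.
  Suppose that $X|_\Delta$ and $Y|_\Delta$ are Segal and that $X_\infty\to X_0$ is
  essentially surjective.
  Then $p_*f$ is an equivalence if and only if $f_\infty$ is an equivalence and
  $f|_\Delta$ is fully faithful.
\end{lemma}

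\begin{proof}
  By Proposition~\ref{prop.formula}~(1), we have $(p_*f)_0\simeq f_\infty$, so we may
  assume that $f_\infty$ is an equivalence.
  Then $(p_*f)_n$ is an equivalence if and only if it is one on all fibers over
  $X_\infty^{n+1}\simeq Y_\infty^{n+1}$.
  Let $a_0,\dots,a_n\in X_\infty$ have images $x_0,\dots,x_n\in X_0$.
  By the same formula and the Segal condition, the map on fibers over $(a_0,\dots,a_n)$
  is
  \[
    \prod_{k=1}^n\Map_{X|_\Delta}(x_{k-1},x_k)
    \longrightarrow
    \prod_{k=1}^n\Map_{Y|_\Delta}(fx_{k-1},fx_k).
  \]
  These maps are equivalences if $f|_\Delta$ is fully faithful.
  The case $n=1$ gives the converse, since every point of $X_0$ is equivalent to the
  image of a point of $X_\infty$.
\end{proof}

\begin{theorem}\label{thm.flagged}
  Let $W\in\SegRev$ and $X\in\HermFlag$.
  \begin{enumerate}
    \item $Lp^*W$ is flagged, and the unit $W\to p_*Lp^*W$ is an equivalence.
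    \item The counit $\varepsilon:Lp^*p_*X\to X$ is an equivalence at $\infty$.
    Its underlying functor $\varepsilon|_\Delta$ is fully faithful and has the same
    essential image as $X_\infty\to X_0$.
    \item $\Nfl$ restricts to an equivalence $\FlDag\to\SegRev$ with inverse $Lp^*$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  (1)
  The morphism $\eta:p^*W\to Lp^*W$ is an equivalence at $\infty$ and restricts to a
  completion of the Segal anima $W|_\Delta$.
  By Fact~\ref{fact.rezk}, $\eta|_\Delta$ is fully faithful and $\eta_0$ is essentially
  surjective.
  Since $(p^*W)_\infty\to(p^*W)_0$ is the identity, the underlying flag of $Lp^*W$ is
  $\eta_0$, so $Lp^*W$ is flagged.
  The unit is the composite
  \[
    W\longrightarrow p_*p^*W\xrightarrow{\ p_*\eta\ }p_*Lp^*W .
  \]
  The two arrows are equivalences by Proposition~\ref{prop.formula}~(3) and
  Lemma~\ref{lem.inverts}.

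  (2)
  By Proposition~\ref{prop.formula}~(2), part (1) applies to $p_*X$.
  Hence the source of $\varepsilon$ is flagged, and $p_*\varepsilon$ is an equivalence by
  a triangle identity.
  By Lemma~\ref{lem.inverts}, $\varepsilon_\infty$ is an equivalence and
  $\varepsilon|_\Delta$ is fully faithful.
  Because the source is flagged and $\varepsilon_\infty$ is an equivalence,
  $\varepsilon_0$ and $X_\infty\to X_0$ have the same image in $\pi_0X_0$.

  (3)
  By (1) and Proposition~\ref{prop.formula}~(2), the adjunction $Lp^*\dashv\Nfl$ of
  Lemma~\ref{lem.nerve} restricts to $\SegRev$ and $\FlDag$.
  Its unit is an equivalence by (1).
  If $X$ is flagged, then $\varepsilon|_\Delta$ is fully faithful and essentially
  surjective by (2).
  So $\varepsilon$ is an equivalence at every object of $\J$.
\end{proof}

\subsection{Unitary completeness and univalence}

We apply the left adjoint $Lp^*$ to $e_{\rev}$ and see what locality means for a
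Hermitian flag.

\begin{proposition}\label{prop.unitary}
  A Hermitian flag $X=(i:A\to\Herm(\C))$ is coflagged if and only if $\Nfl X$ is
  unitarily complete.
\end{proposition}

\begin{proof}
  Put $H:=\Herm(\C)\simeq\Map(*,\C)$, and let $S$ be a nonempty set.
  The Segal anima $E_S|_\Delta$ is nonempty and has contractible mapping anima, so
  $E_S|_\Delta\to*$ is a completion by Fact~\ref{fact.rezk}.
  By Lemma~\ref{lem.L}, the morphism $p^*E_S\to(\underline S\to*)$ which is the identity
  at $\infty$ exhibits its target as $Lp^*E_S$.
  Hence \eqref{eq.maps} gives, naturally in $S$,
  \[
    \Map(E_S,\Nfl X)\simeq\Map\bigl((\underline S\to*),X\bigr)\simeq A^S\times_{H^S}H .
  \]
  For $\{0\}\subseteq\{0,1\}$, this identifies restriction along $e_{\rev}$ with the
  first projection $A\times_HA\to A$.
  Its fiber over $a$ is the fiber of $i$ over $i(a)$.
  So it is an equivalence exactly when every nonempty fiber of $i$ is contractible, that
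  is, when $i$ is fully faithful.
\end{proof}

\begin{theorem}\label{thm.univalent}
  $\Nfl$ restricts to an equivalence $\Dag\to\SegRevU$.
\end{theorem}

\begin{proof}
  By Proposition~\ref{prop.unitary}, these full subcategories correspond to each other
  under the equivalence of Theorem~\ref{thm.flagged}~(3).
\end{proof}

\section{The two flag adjunctions}\label{sec.adjunctions}

In this section, we prove Theorems~C and~D, together with the usual descriptions of the
two adjoints.

\begin{theorem}[Univalentization]\label{thm.univalentization}
  The inclusion $\Dag\subseteq\FlDag$ has a left adjoint, which replaces
  $i:A\to\Herm(\C)$ by the inclusion of the union $\im(i)$ of the components that $i$
  meets.
  Under $\Nfl$, it corresponds to the localization $\SegRev\to\SegRevU$ at $e_{\rev}$.
\end{theorem}

\begin{proof}
  Let $X=(i:A\to\Herm(\C))$ be flagged.
  Then $X':=(\im(i)\subseteq\Herm(\C))$ is flagged and coflagged.
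  Let $Y=(B\subseteq\Herm(\D))$ be coflagged.
  By \eqref{eq.maps}, $\Map(X,Y)$ is the union of those components of $\Map(\C,\D)$ whose
  points carry $\im(i)$ into $B$.
  The same description holds for $\Map(X',Y)$, so $X\to X'$ is a reflection.

  Theorem~A identifies the inclusion with $\SegRevU\subseteq\SegRev$, which is the
  inclusion of the $e_{\rev}$-local objects.
  It therefore identifies the left adjoints.
\end{proof}

\begin{theorem}[Hermitian completion]\label{thm.hermitian}
  The inclusion $\Dag\subseteq\coFlDag$ has the right adjoint $Lp^*p_*$.
  This functor keeps the anima $A$ and replaces $\C$ by the full subcategory on the
  essential image of the underlying flag.
\end{theorem}

\begin{proof}
  By Theorem~\ref{thm.flagged}, the functor $Lp^*:\SegRev\to\HermFlag$ is fully faithful
  with essential image $\FlDag$.
  It has the right adjoint $p_*$.
  So $Lp^*p_*$ is right adjoint to $\FlDag\subseteq\HermFlag$, and
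  Theorem~\ref{thm.flagged}~(2) gives the stated description.
  Since $Lp^*p_*X$ and $X$ have equivalent nerves, Proposition~\ref{prop.unitary} shows
  that $Lp^*p_*$ preserves coflagged objects.
  The adjunction therefore restricts as claimed.
\end{proof}

\section{Presentations by model categories}\label{sec.models}

In this section, we prove Theorem~B by identifying the local objects of the dagger Rezk
model structure.

\begin{notation}[{\cite{AkaII}}]\label{not.S}
  Regard presheaves of sets on $\Drev$ as objects of $\Fun(\Drev^{\op},\sSet)$ with
  discrete values.
  The set $S_{\rev}$ consists of the following morphisms:
  \begin{itemize}
    \item the spine inclusions $y_1\amalg_{y_0}\cdots\amalg_{y_0}y_1\to y_n$ for
    $n\geq2$;
    \item the morphism $y_0\to K$ selecting the object $0$, where $K$ is the dagger nerve
    of the indiscrete groupoid on $\{0,1\}$.
    This is its ordinary nerve, on which order-reversing maps act using inversion.
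  \end{itemize}
\end{notation}

\begin{theorem}\label{thm.model}
  The model category $L_{S_{\rev}}\Fun(\Drev^{\op},\sSet)_{\inj}$ presents $\SegRevU$, and
  hence $\Dag$.
\end{theorem}

\begin{proof}
  The injective model structure is left proper, combinatorial and simplicial, and it
  presents $\PSh(\Drev)$ \cite[Section~A.2.8 and Proposition~4.2.4.4]{HTT}.
  Its left Bousfield localization is simplicial, has the same cofibrations, and has as
  fibrant objects the injectively fibrant $S_{\rev}$-local ones
  \cite[Proposition~A.3.7.3]{HTT}.
  The localization therefore presents the full subcategory of $S_{\rev}$-local objects of
  $\PSh(\Drev)$.

  The spines are iterated pushouts along monomorphisms, so they are also the
  corresponding pushouts in $\PSh(\Drev)$.
  Locality for the spine inclusions is thus the Segal condition.
  Taking vertices gives a morphism $K\to E_{\rev}$ of presheaves on $\Drev$.
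  It is bijective in each degree because the groupoid is indiscrete, and it carries
  $y_0\to K$ to $e_{\rev}$.
  So the local objects form $\SegRevU$, and Theorem~\ref{thm.univalent} finishes the
  proof.
\end{proof}

\begin{corollary}
  The dagger Bergner model structure and the dagger Joyal model structure of \cite{AkaI}
  also present $\Dag$.
\end{corollary}

\begin{proof}
  They are Quillen equivalent to each other by \cite[Theorem~B]{AkaI}.
  The second is Quillen equivalent to the model category of Theorem~\ref{thm.model} by
  \cite[Theorem~C]{AkaII}.
\end{proof}

\end{document}
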